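\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\GF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ceq}{\coloneqq}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\dsbs}{\mathsf{DSBS}}
\newcommand{\bgs}{\mathsf{BGS}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Samp}{\mathsf{Samp}}
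\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\title{Time- and Sample-Efficient Common Randomness Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties hold $n$ i.i.d.\ pairs of $\rho$-correlated bits or Gaussians and want to agree on a random $k$-bit key after one message. Ghazi and Jayram gave explicit schemes with the optimal tradeoff between communication and agreement, using about $k^4$ samples and exponential time. They asked whether polynomial time is possible, and whether linearly many samples can be ruled out.

We answer both questions. We give a \emph{polynomial-time} scheme that sends at most $(1-\rho^2)k$ bits, agrees with constant probability and uses $O(k^{3/2})$ samples. No scheme with this communication and agreement, efficient or not, uses $o(k^{3/2})$ samples. More generally, at the point of the tradeoff where unlimited samples give agreement $2^{-\delta^2k}$, the best agreement from $n$ samples is $2^{-(\delta+\Theta(k/n))^2k}$, up to polynomial factors. We attain it in polynomial time for $n\le k^{3/2}$, and by explicit schemes for all larger $n$. In particular, $\Theta(k^2/\log k)$ samples are necessary and sufficient to come within polynomial factors of the optimal zero-communication agreement.
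\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In the \emph{common randomness} problem, Alice and Bob observe the two halves of i.i.d.\ samples from a known source and try to output the same random key. The problem underlies information-theoretic key agreement~\cite{AC98}; see~\cite{STW20} for a survey. The two standard sources are $\dsbs(\rho)$, a pair of uniform $\pm1$ bits with correlation $\rho$, and $\bgs(\rho)$, a pair of standard Gaussians with correlation $\rho$.

In an \emph{$(n,k,c)$-scheme} the players have $n$ samples and private coins. Alice outputs a key of min-entropy at least $k$ and sends one message of $\lfloor c\rfloor$ bits. The \emph{agreement} is the probability that Bob outputs the same key. Throughout the paper we fix
\[
0<\rho<1,\qquad 0\le\delta\le\sqrt{\tfrac{1-\rho}{1+\rho}},\qquad \varphi\ceq\rho+\delta\sqrt{1-\rho^2}\in[\rho,1],
\]
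and take $k$ large. Constants and polynomials may depend on $\rho$ and $\delta$.

With unlimited samples and $(1-\varphi^2)k$ bits of communication, the best agreement is $2^{-\delta^2k}$ up to lower-order factors. This is due to Bogdanov and Mossel~\cite{BM11} for zero communication ($\varphi=1$) and to Guruswami and Radhakrishnan~\cite{GR16} in general. Ghazi and Jayram~\cite{GJ18} attained the tradeoff by explicit schemes with about $k^4$ samples. Their players search a codebook of size $2^k$, and their main open question was whether $\poly(k)$ time suffices. They also asked for a superlinear lower bound on the number of samples. For constant agreement we settle both matters.

\begin{theorem}\label{thm:main}
For $\dsbs(\rho)$ and $\bgs(\rho)$ there is a polynomial-time $(\lfloor k^{3/2}\rfloor,k,(1-\rho^2)k)$-scheme with agreement $\Omega(1)$. Every $(n,k,(1-\rho^2)k)$-scheme with agreement $\Omega(1)$ has $n=\Omega(k^{3/2})$.
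\end{theorem}

This is the case $\delta=0$ of the next two theorems.

\begin{theorem}\label{thm:fast}
For $\dsbs(\rho)$ and $\bgs(\rho)$ there is a constant $C$ such that, whenever $Ck\le n\le k^{3/2}$, there is an $(n,k,(1-\varphi^2)k)$-scheme in which:
\begin{enumerate}[topsep=3pt,itemsep=0pt]
\item Alice's key is exactly uniform on $\{0,1\}^k$;
\item the agreement is at least $2^{-(\delta+Ck/n)^2k}$; and
\item both players run in time $\poly(k)$, with no advice and no shared setup.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:converse}
For $\dsbs(\rho)$ and $\bgs(\rho)$ there is a constant $c>0$ such that, for all $n\ge k$, every $(n,k,(1-\varphi^2)k)$-scheme has agreement at most $2^{-(\delta+ck/n)^2k}$.
\end{theorem}

The general theorem of Ghazi and Jayram \cite[Theorem 2]{GJ18} allows keys of entropy $k-o(k)$. Theorem~\ref{thm:fast} with key length $k-O(\sqrt k)$ gives agreement $\Omega(2^{-\delta^2k})$, so their whole tradeoff is attained in polynomial time.

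If $\delta>0$ and the key must have a full $k$ bits, Theorem~\ref{thm:fast} is a factor $2^{O(\sqrt k)}$ below $2^{-\delta^2k}$. By Theorem~\ref{thm:converse}, only more samples can remove this factor. We determine how many are needed, but here our scheme does \emph{not} run in polynomial time.

\begin{theorem}\label{thm:bch}
For $\dsbs(\rho)$ and $\bgs(\rho)$ and all $n\ge k^{3/2}$, there is an explicit $(n,k,(1-\varphi^2)k)$-scheme with agreement at least $2^{-\delta^2k-O(k^2/n+\log k)}$. Hence, for $\delta>0$, agreement $2^{-\delta^2k}/\poly(k)$ is achievable if and only if $n=\Omega(k^2/\log k)$.
\end{theorem}

\paragraph{Techniques and earlier work.}
Alice quantizes her samples to a word of a linear code and sends its coset modulo a subcode, which Bob decodes. This nested structure is standard. It was implemented with polar codes by Korada and Urbanke~\cite{KU10}, and for key generation by Chou, Bloch and Abbe~\cite{CBA15}. Quantizing by sampling subject to a hash value follows~\cite{Mur14,YAG14}. These works concern limiting rates, whereas Theorem~\ref{thm:main} tolerates a loss of only $O(\sqrt k)$ bits, at a rate $k/n$ that tends to zero. The closest published coding result we know is that of Guruswami, Riazanov and Ye~\cite{GRY20}, whose polar codes with large kernels lose $n^{1/2+\eps}$ bits on a fixed channel.

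Our codes also apply random linear kernels recursively. From Hassani and Urbanke~\cite{HU14} we take the idea of staggering sequential decoders and finishing with an erasure code across them. The further idea is to let successive kernels release their outputs \emph{concurrently}. This is possible because their entropies differ much less than they fluctuate. The losses of the levels then form a geometric series.

Strong converses in the amortized model~\cite{LCCV16} and dimension-dependent forms of hypercontractivity~\cite{PS19,YAC21} already show that linearly many samples entail a loss; see~\cite{ME26} for another refinement of the converse of~\cite{GR16}. Theorem~\ref{thm:converse} gives the order of the loss for every $n$, with no error term. Its proof is that of~\cite{GR16}, run with exponents slightly \emph{outside} the hypercontractive range. Theorem~\ref{thm:bch} keeps the dual-BCH codebook of~\cite{GJ18} and changes the analysis.

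\smallskip
The proof of Theorem~\ref{thm:fast} also applies in two related settings.
\begin{description}[wide=0pt,itemsep=2pt]
\item[Secret keys:] The scheme of Theorem~\ref{thm:main} yields $\lfloor\rho^2k\rfloor$ uniform bits that are exactly independent of the message (Remark~\ref{rem:secret}).
\item[General sources:] For $\varphi<1$, Theorem~\ref{thm:fast} holds for every finite source of maximal correlation $\rho$, with constants depending on the source. The scheme of~\cite{GJ18} for such sources is not sample-efficient.
\end{description}

\paragraph{Organization.}
Section~\ref{sec:template} reduces Theorem~\ref{thm:fast} to a pair of nested codes, which Section~\ref{sec:codes} constructs. Sections~\ref{sec:bch} and~\ref{sec:converse} prove Theorems~\ref{thm:bch} and~\ref{thm:converse}. Section~\ref{sec:conc} lists open questions. Two lemmas are proved in the appendices.

\subsection{Preliminaries}

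\begin{notation}
We write $\log$ for $\log_2$, $h$ for the binary entropy, and $a\lesssim b$ for $a=O(b)$. We identify $\{\pm1\}$ with $\GF_2$, so that the coordinatewise product of sign vectors is their sum. Distance between distributions means total variation. A \emph{pair} $(\omega,V)$ is a random binary vector $V$ with side information $\omega$. Its \emph{information} is the random variable $\iota\ceq-\log\Pr[V\mid\omega]$.
\end{notation}

We describe algorithms with exact real arithmetic. Rounding each probability to $\poly(k)$ bits when it is computed changes all distributions by an exponentially small amount.

A real source $(X,Y)$ is \emph{admissible} if it is Gaussian or finitely supported, $(-X,-Y)$ has the same law as $(X,Y)$, and
\[
\E X^2=\E Y^2=1,\qquad \E[Y\mid X]=\rho X,\qquad \E[X\mid Y]=\rho Y .
\]
Both $\dsbs(\rho)$ and $\bgs(\rho)$ are admissible. If $f,g$ attain the maximal correlation $\rho$ of a finite source, two samples give the admissible source $(f(X_1)-f(X_2),\,g(Y_1)-g(Y_2))/\sqrt2$.

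\section{Template Scheme and its Analysis}\label{sec:template}

Fix an admissible source and put $X^\perp\ceq(Y-\rho X)/\sqrt{1-\rho^2}$. For small $\eta>0$, let $\psi$ be $\eta(X+\delta X^\perp)$ truncated to $[-\frac12,\frac12]$. Let $\psi_A\ceq\E[\psi\mid X]$ and $\psi_B\ceq\E[\psi\mid Y]$.

The \emph{planted law} $P_{\eta,\delta}$ draws $(X,Y)$ from the source, and then a sign $U$ with $\E[U\mid X,Y]=\psi$. It is invariant under negating all three variables. Under it, the law of $Y$ given $(X,U)$ has density $\Lambda\ceq(1+U\psi)/(1+U\psi_A)$ with respect to the law of $Y$ given $X$.

\begin{lemma}\label{lem:planted}
Under $P_{\eta,\delta}$, uniformly in $\delta$,
\[
I(U;X)=\frac{\eta^2+O(\eta^4)}{2\ln2},\quad
I(U;Y)=\frac{\varphi^2\eta^2+O(\eta^4)}{2\ln2},\quad
\E\log\Lambda\le\frac{\delta^2\eta^2(1+O(\eta^2))}{2\ln2},
\]
and $\E\log^2\Lambda\lesssim\delta^2\eta^2$.
\end{lemma}
\begin{proof}
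We have $\E[X+\delta X^\perp\mid X]=X$ and $\E[X+\delta X^\perp\mid Y]=\varphi Y$. Truncation changes a number $x$ by at most $4|x|^3$, so $\|\psi_A-\eta X\|_4$ and $\|\psi_B-\eta\varphi Y\|_4$ are $O(\eta^3)$. A sign of mean $x$ has entropy $1-(x^2+O(x^4))/(2\ln2)$, which gives the first two claims.

Adding $\eta\delta X^\perp$ to $\eta X$ changes the truncated value by $\eta\delta X^\perp$, up to an error of at most $4\delta\eta^3|X^\perp|(|X|+|X^\perp|)^2$. Hence $\|\psi-\psi_A-\eta\delta X^\perp\|_4\lesssim\delta\eta^3$. The divergence between signs of means $x,y\in[-\frac12,\frac12]$ is at most $(x-y)^2(1+2x^2+2y^2)/(2\ln 2)$, and $|\log\Lambda|\lesssim|\psi-\psi_A|$. The other claims follow.
\end{proof}

We use one notion of code for both quantizing and decoding.

\begin{definition}
A \emph{code} for a pair $(\omega,V)$, with \emph{gap} $g$ and \emph{error} $\eps$, consists of binary matrices $F$ and $F'$, with $a$ and $g$ rows, and polynomial-time algorithms $\Dec$ (deterministic) and $\Samp$ such that:
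\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=0pt]
\item $\Pr[\Dec(\omega,FV,F'V)\ne V]\le\eps$;
\item for $z$ uniform in $\GF_2^a$ and independent of $\omega$, the law of $(\omega,z,\Samp(\omega,z))$ is within $\eps$ of the law of $(\omega,FV,V)$.
\end{enumerate}
The pair \emph{has $(g,\eps)$-codes} if a randomized polynomial-time algorithm outputs a description of a code whose gap and description length are at most $g$ and whose expected error is at most $\eps$.
\end{definition}

Three rules follow from the definition. Codes for $(\omega,V_1)$ and $((\omega,V_1),V_2)$ combine into a code for $(\omega,(V_1,V_2))$, and the gaps and errors add. A vector that is uniform given $\omega$ has a code with gap $0$. If $W$ is a linear image of $V$, and $V$ is efficiently recoverable from $(\omega,W)$ except with probability $\eps'$, then a code for $W$ gives one for $V$ with additional error $\eps'$.

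\begin{lemma}\label{lem:dim}
If a code has error at most $1/10$, then $F$ has rank $a$, and $|a-\E\iota|\lesssim g+\sqrt{\operatorname{Var}\iota}+1$.
\end{lemma}
\begin{proof}
The vector $FV$ is within $1/10$ of uniform given $\omega$, so $F$ is onto. For each $\omega$, at most $2^{a-3}$ vectors have $\iota\le a-3$, so $\Pr[\iota\le a-3]\le\frac18+\frac1{10}$. At most $2^{a+g}$ vectors are decoded correctly, so $\Pr[\iota\ge a+g+3]\le\frac18+\frac1{10}$. Now apply Chebyshev's inequality.
\end{proof}

\begin{theorem}[Nested codes]\label{thm:nested}
Fix $\eps>0$ and $\varphi_1<1$. Let $(U^n,X^n,Y^n)\sim P_{\eta,\delta}^{\otimes n}$, where $\eta$ is small enough, $n\le k^{3/2}$ is a power of two and $n\eta^2=\Theta(k)$. Then $(X^n,U^n)$ has $(O(\sqrt k),\eps)$-codes $(F_A,F_A')$. If $\varphi\le\varphi_1$, they can be generated together with $(O(\sqrt k),\eps)$-codes $(F_B,F_B')$ for $(Y^n,U^n)$ such that the row space of $F_B$ contains that of $F_A$. The bounds are uniform in $\delta$.
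\end{theorem}

We prove this in Section~\ref{sec:codes}. Algorithm~\ref{alg:scheme} gives the scheme.

\begin{algorithm}
\caption{One-way scheme from nested codes, with message length $c$}\label{alg:scheme}
\begin{algorithmic}[1]
\State Alice generates the two codes with her private coins.
\State She picks $\sigma\in\{\pm1\}^n$ uniformly and sets $U'\ceq\Samp_A(\sigma X^n,F_A\sigma)$ and $U\ceq\sigma U'$.
\State Her message is the description of the codes, followed by the coordinates of $(F_BU,F_B'U)$ in the image of $\ker F_A$ under $(F_B,F_B')$.
\State Her key is the first $k$ coordinates of $U$ in a canonical basis of $\ker F_A$.
\If{$F_AU\ne0$, or $\dim\ker F_A<k$, or the message has more than $c$ bits}
\State she instead sends zeros and outputs $k$ fresh random bits.
\EndIf
\State Bob picks $\sigma'\in\{\pm1\}^n$ uniformly and computes $F_B(\sigma'U)$ and $F'_B(\sigma'U)$ by linearity.
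\State He runs $\Dec_B$ on these and $\sigma'Y^n$, multiplies by $\sigma'$, and outputs the corresponding key.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Discarding at most half of the samples, assume that $n$ is a power of two.

\emph{Uniformity.} By symmetry, $\sigma X^n$ is independent of $\sigma$. Condition on the codes, on $\sigma X^n$, on $F_A\sigma$ and on $U'$. These determine whether Alice aborts, and they leave $\sigma$ uniform on a coset of $\ker F_A$. So if she does not abort, $U$ is uniform on $\ker F_A$. The key is uniform in either case.

\emph{Parameters.} Suppose first that $\varphi<1$. Put $\Delta\ceq k^2/n\ge\sqrt k$. We use $P_{\eta,\delta'}$, where $n\eta^2/(2\ln2)=k+C_1\Delta\le 2k$ and $\delta'$ corresponds to some $\varphi'\in[\varphi,(1+\varphi)/2]$. Take $\eps=1/400$. With probability at least $1/2$, both codes have error at most $1/100$; fix such codes. By Lemmas~\ref{lem:planted} and~\ref{lem:dim},
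\[
\dim\ker F_A\ge nI(U;X)-O(\sqrt k)\ge k
\]
for a large enough constant $C_1$. By the same lemmas and the nesting, the message length is at most
\[
nI(U;X)-nI(U;Y)+O(\sqrt k)\le(1-\varphi'^2)k+C_2\Delta .
\]
This is at most $(1-\varphi^2)k$ for $\varphi'\ceq\varphi+C_2\Delta/(2\rho k)$. These choices are permitted when $n\ge Ck$ with $C$ large, and $\delta'=\delta+O(k/n)$.

\emph{Agreement.} Consider a planted experiment in which Alice acts as before, and $Y^n$ is then drawn from $P_{\eta,\delta'}$ given $(X^n,U)$. There $(U',\sigma X^n,\sigma Y^n)$ is within $1/100$ of $P^{\otimes n}_{\eta,\delta'}$, and $F_AU=0$ except with probability $1/100$. The same closeness holds for $(\sigma'U,\sigma'X^n,\sigma'Y^n)$, because $\sigma\sigma'$ is an independent sign vector. So the players agree with probability at least $0.97$.

The planted experiment has density $\prod_i\Lambda_i$ with respect to the real one, and $\Lambda_i$ is invariant under sign changes. By Lemma~\ref{lem:planted} and Chebyshev's inequality, with planted probability at least $0.9$,
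\[
\textstyle\sum_i\log\Lambda_i\le L\ceq\delta'^2(k+O(\Delta))+O(\delta'\sqrt k).
\]
The real agreement is therefore at least $2^{-L-2}$. Since $k/n\ge k^{-1/2}$, we have $L+2\le(\delta+O(k/n))^2k$.

\emph{Zero communication.} If $\varphi=1$, then $X+\delta X^\perp=(X+Y)/(1+\rho)$. For $\dsbs(\rho)$ and $\bgs(\rho)$ the pairs $(X,U)$ and $(Y,U)$ thus have the same law. Take $\delta'=\delta$ and let Bob use Alice's code. The message then has $O(\sqrt k)$ bits. Alice does not send it, and Bob guesses it. This costs a factor $2^{-O(\sqrt k)}$, which the bound absorbs because $\delta>0$.
\end{proof}

\begin{remark}\label{rem:secret}
Let $\delta=0$. Given the codes, and given that Alice does not abort, the message is a linear function of rank at most $(1-\rho^2)k$ of a uniform element of $\ker F_A$. Complementary coordinates give $\lfloor\rho^2k\rfloor$ uniform bits independent of the message.
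\end{remark}

\section{Time-Efficient Codes}\label{sec:codes}

We first describe the effect of one random hash. We then construct codes for sequences of bits that are almost all either uniform or determined, then for short symbols, and finally for the planted law.

\subsection{Random hashes}

A \emph{hash} is a uniformly random binary Toeplitz matrix $M$. An $L\times B$ hash is described by $L+B-1$ bits, and $Mx$ is uniform for every $x\neq0$. The \emph{softness} of a bit with probability $q$ is
\[
s(q)\ceq\min\bigl\{(1-2q)^2,\sqrt{q(1-q)}\bigr\}.
\]
It vanishes exactly for uniform and for determined bits.

The bits of $Z=MV$, read in order, are nearly uniform up to position $\iota$ and nearly determined afterwards. To quantify this, put
\begin{gather*}
\iota_p\ceq-\log\Pr[Z_{\le p}\mid\omega,M],\qquad q_p\ceq\Pr[Z_p=1\mid\omega,M,Z_{<p}],\\
\nu_p\ceq\bigl|h(q_p)-\one[p\le\iota]\bigr|+s(q_p).
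\end{gather*}
We call $\nu_p\in[0,2]$ the \emph{noise} of bit $p$. The next lemma is proved in Appendix~\ref{app:hash}.

\begin{lemma}\label{lem:hash}
Let $M$ be a hash independent of the pair $(\omega,V)$. On average over $M$:
\begin{enumerate}[label=(\alph*),topsep=3pt,itemsep=0pt]
\item $Z_{\le p}$ is within $\Pr[\iota<p+r]+2^{-r/2}$ of uniform given $(\omega,M)$. Except with probability $\Pr[\iota>p-r]+2^{-r}$, the vector $V$ is the unique most likely one consistent with $Z_{\le p}$.
\item $\E\,2^{|\iota_p-\min(\iota,p)|}\le4$.
\item $\E\sum_{a<p\le b}\nu_p\lesssim\sqrt\gamma\le1$, where $\gamma\ceq\min\{\E\min(1,2^{(\iota-a)/2}),\,\E\min(1,2^{(b-\iota)/2})\}$.
\end{enumerate}
\end{lemma}

\subsection{Codes for streams}\label{sec:streams}

A \emph{stream} is a pair $(\omega,(W_1,\dots,W_D))$ with $\omega$ efficiently samplable, together with a \emph{predictor}. The predictor is a deterministic polynomial-time algorithm that reads $\omega,W_1,W_2,\dots$ in order and announces a probability $q$ for each bit of the next \emph{round} $W_d$. Given the past, the bits of $W_d$ are independent with these probabilities. The entropy $H_d$ and the softness $S_d$ of round $d$ are the sums of $h(q)$ and of $s(q)$ over its bits. Both are functions of the past.

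A stream with one bit per round has \emph{activity} at most $\pi$ if there are a random variable $\tau\in\{0,\dots,D\}$ and a constant $\tau_0\in\{0,\dots,D\}$ with
\[
\Pr[\tau\ne\tau_0]+\E\sum_d\Bigl(\bigl|H_d-\one[d\le\tau]\bigr|+S_d\Bigr)\le\pi .
\]

In this subsection and the next, $N$ and $T$ are powers of two with $c_0\log N\le T=O(\log N)$, where $c_0$ is a large absolute constant.

\begin{proposition}\label{prop:stream}
Suppose a stream has at most $6T$ rounds of one bit each and activity at most $\pi$, where $T^{-10}\le\pi\le T$. Then, for $0<\eps<1$, $N$ independent copies of it have $(O(T\sqrt{\pi N}/\eps),\,\eps+O(1/T))$-codes.
\end{proposition}

The rest of this subsection is the proof. Round $\pi$ up to a power of two. Let the power of two $G$ be a large absolute constant, and set
\[
K\ceq G^2T,\qquad m\ceq GK^2,\qquad S\ceq C_0\,m/K,
\]
where $C_0$ is a large absolute constant chosen before $G$. Implied constants do not depend on $G$ unless we write $O_G$. Note that $\sqrt{ST}+T\lesssim K/\sqrt G$.

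A probability is \emph{negligible} if it is at most $N^{O(1)}2^{-T}$, with an absolute exponent. The entropies, counts and times below are bounded by a fixed power of $N$. So for large $c_0$, negligible events can be ignored in moments of order at most four.

\paragraph{The construction.}
We build streams of levels $0,1,\dots,J$. The level-$j$ stream has $D_j$ rounds and is made from $m^{j+1}/\pi$ copies of the given stream. Thus $N$ copies yield $n_j\ceq\pi N/m^{j+1}$ copies of level $j$. Let $J$ be maximal with $n_J\ge1$. Then $J=\Theta(\log N/\log\log N)$, so $2^J$ exceeds every fixed power of $T$.

Once a level is built, we simulate it to find integers $c_d$ with $|c_d-\E H_d|\le1$; this fails with negligible probability. Put $A_d\ceq H_d-c_d$ for $1\le d\le D_j$, and $A_d\ceq0$ for all other integers $d$. An outcome is \emph{regular} if
\begin{equation}\label{eq:regular}
S_d\le S\ \text{ in every round},\qquad |A_d-A_{d'}|\le\tfrac K8\sqrt{|d-d'|}\ \text{ for all }d,d'\in\Z .
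\end{equation}
We maintain that irregular outcomes have negligible probability.

Level $0$ runs $m/\pi$ copies in parallel, with copy $i$ delayed by $\ell_i\ceq i\bmod K$ rounds. It has $D_0\ceq2K$ rounds. Here and below, missing bits are filled with zeros.

For level $j+1$, take $m$ copies of level $j$ and independent hashes $M_1,\dots,M_m$. We call the rounds of these copies \emph{rows}. In copy $i$, bit $p$ of $M_iW_d$ is assigned the time
\begin{equation}\label{eq:time}
t=Kd+\ell_i+p-c_d .
\end{equation}
The bits with time $t$ form round $t$, for $1\le t\le D_{j+1}\ceq K(D_j+2)$. The hashes are long enough to reach time $D_{j+1}$, and later bits are discarded. Bits with $t\le0$ are called \emph{free} and are added to the side information. All copies of level $j+1$ use the same $M_1,\dots,M_m$. By induction,
\begin{equation}\label{eq:rounds}
D_j\le4K^{j+1},\qquad K^{j+1}\sqrt{n_j}=G^{-(j+1)/2}\sqrt{\pi N}.
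\end{equation}

\paragraph{The predictor.}
Although a row may be long, it can be searched in polynomial time.

\begin{lemma}\label{lem:row}
Let $Q$ be a product distribution on $\poly(N)$ bits with entropy $H$ and softness at most $S$. Then $\operatorname{Var}_Q(\log Q)\lesssim S$, and there is a set $\cT$ with $Q(\cT)\ge1-O(2^{-T})$ on which $\tilde Q\ceq Q(\cdot\mid\cT)$ satisfies $|{-\log\tilde Q}-H|\le K/8$. If $p\ge H-K/4-1$, then, except with probability $2^{-T}$ over a hash $M$, the $x\in\cT$ with any given value of $(Mx)_{\le p}$ can be listed in time $\poly(N)$.
\end{lemma}
\begin{proof}
Call a coordinate \emph{confident} if $\min(q,1-q)<1/4$. On confident coordinates $s(q)=\Theta(\sqrt{\min(q,1-q)})$ and $h(q)\lesssim s(q)$. On the others $s(q)=\Theta((1-2q)^2)$ and $1-h(q)\lesssim s(q)$. In both cases the information $\iota$ of the bit satisfies $\E e^{\lambda(\iota-h(q))}\le e^{O(\lambda^2s(q))}$ for $|\lambda|\le1/10$. This gives the variance bound.

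Let $\cT$ consist of the $x$ for which $-\log Q(x)$ is within $K/8-1$ of $H$ and the confident coordinates contribute at most $O(S)$ to it. Since $\sqrt{ST}+T\lesssim K/\sqrt G$, the Chernoff bound gives the claim on $Q(\cT)$.

Only $2^{O(S)}$ patterns on the confident coordinates occur in $\cT$, and depth-first search enumerates them. There are $u\le H+O(S)$ other coordinates. For each pattern, solve the $p$ linear equations for these. The kernel of the system has expected size at most $1+2^{u-p}\le2^{O(S)}$, and exceeds this by a factor $2^T$ with probability at most $2^{-T}$. Finally, $2^{O(S)}=\poly(N)$.
\end{proof}

Consider one copy, with hash $M$ and delay $\ell$. Let $\cT_d$ and $\tilde Q_d$ be given by Lemma~\ref{lem:row} for row $d$. Call a position $p$ of $MW_d$ \emph{early} if $p<H_d-K/4$, \emph{late} if $p>H_d+K/4$, and part of the \emph{window} otherwise. The window occupies times within $K/4$ of $Kd+\ell+A_d$. In a regular outcome the windows are therefore disjoint, ordered by $d$, and contained in $[1,D_{j+1}]$.

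The predictor keeps a current row $d$. It has recovered the earlier rows, so it knows their hash bits. By running the level-$j$ predictor it also knows the law and the window of row $d$. It announces $1/2$ for the early bits of row $d$ and for all bits of later rows. When the window opens, it lists the elements of $\cT_d$ consistent with the early bits, and it announces the window bits' conditional probabilities under $\tilde Q_d$. When the window closes, it takes the surviving element as $W_d$ and moves to row $d+1$. If any step fails, or if it sees a violation of~\eqref{eq:regular}, it announces $1/2$ from then on. Each lower-level predictor is run once, so the total time is $\poly(N)$.

The level-$(j+1)$ stream is \emph{defined} by these $m$ predictors, with uniform free bits. We claim that it is negligibly far from the true law of the hashed copies, and that the predictors recover the copies.

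To see this, reveal the rows of a copy in order. The hash is independent of the rows. So by Lemmas~\ref{lem:hash}(a) and~\ref{lem:row}, up to negligible error, $W_d$ has law $\tilde Q_d$, its early bits are uniform given $M$ and the past, and its early and window bits identify it in $\cT_d$. We may therefore read all early bits from a table of uniform bits drawn in advance, and draw each $W_d$ from its list. Now reveal the same process in the order of time. Unless it fails or is irregular, the rows after the current one are still at early positions, and the bits have exactly the announced probabilities. This proves the claim on average over the hashes.

By Markov's inequality, except with probability $T^{-2}$ over the hashes, the error is at most $T^2$ times its average. Inherited errors thus grow by a factor $O(T^2m)$ per level, which is $N^{O(1)}$ in total.

\paragraph{Regularity is preserved.}
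For one copy, define the \emph{transition time} of row $d$ by
\[
e_d\ceq Kd+\ell+A_d+\zeta_d,\qquad \zeta_d\ceq-\log\tilde Q_d(W_d)-H_d\in[-K/8,K/8].
\]
Put $e_d\ceq Kd+\ell$ for $d\notin[1,D_j]$. Do the same for all $d$ on the negligible event that the copy is irregular or some $W_d\notin\cT_d$. Consecutive transition times differ by between $K/2$ and $2K$.

By~\eqref{eq:time}, a position $p$ satisfies $p\le-\log\tilde Q_d(W_d)$ exactly when its time is at most $e_d$. So the copy contributes to the entropy of round $t$ a constant plus $y(t)+\xi_t$, where
\begin{equation}\label{eq:y}
y(t)\ceq\sum_{d\in\Z}\bigl(\one[t\le e_d]-\one[t\le Kd+\ell]\bigr)
\end{equation}
and $|\xi_t|\le\nu_t$. Here $\nu_t$ is the noise of the window bit at time $t$, or $0$ if there is none. The copy contributes at most $\nu_t$ to the softness.

An interval of $K$ times meets $O(1)$ windows, and the location of a window is determined by the earlier rows. By Lemma~\ref{lem:hash}(c), the expected noise in the interval is $O(1)$. Each delay occurs $m/K$ times, so the expected total noise of the $m$ copies at time $t$ is $O(m/K)$. The Chernoff bound over the independent hashes shows that, except with negligible probability, this remains true for all $t$ once they are fixed. A second Chernoff bound shows that all rounds have softness at most $S$, except with negligible probability. Also, the sum of the $\xi_t$ has variance $O(S)$.

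Let $d(t)$ be the least $d$ with $e_d\ge t$. Then $y(t)=t/K-d(t)+O(1)$ and $e_{d(t)}=t+O(K)$, so
\begin{equation}\label{eq:yA}
y(t)=A_{d(t)}/K+O(1).
\end{equation}
Since $|d(t+\Delta)-d(t)|\lesssim1+\Delta/K$, condition~\eqref{eq:regular} gives $|y(t+\Delta)-y(t)|\lesssim1+\sqrt{\Delta/K}$ for $\Delta\ge1$. For $\Delta<K$ and fixed rows, this difference is nonzero for only $O(\Delta)$ of the $K$ delays. Apply Hoeffding's inequality when $\Delta\ge K$, and Bernstein's inequality when $\Delta<K$ and to the $\xi$ terms. Except with negligible probability, level $j+1$ satisfies
\[
|A_{t+\Delta}-A_t|\lesssim\sqrt{mT\Delta/K}+\sqrt{ST}+T\lesssim K\sqrt{\Delta/G}.
\]
This includes times outside $[1,D_{j+1}]$, where $y$ and $\xi$ vanish. For large $G$ we obtain~\eqref{eq:regular}.

Level $0$ is treated in the same way, with $y(t)\ceq\one[t\le\tau+\ell]-\one[t\le\tau_0+\ell]$. By the activity bound, its $m/\pi$ copies have expected total noise at most $m/K$ at each time, and the second moments of their $y(t+\Delta)-y(t)$ sum to $O(m\min(\Delta,K)/K)$. Bernstein's inequality gives~\eqref{eq:regular}.

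\paragraph{The last step.}
Let $\Sigma_j(t)$ be the sum of $H_t-\E H_t$ over the $n_j$ copies of level $j$, and let $R_j\ceq\E\max_t|\Sigma_j(t)|$. By~\eqref{eq:yA}, a level essentially spreads the fluctuation of each row over $K$ rounds. Appendix~\ref{app:chain} bounds what it adds.

\begin{lemma}\label{lem:chain}
There is an absolute constant $C_1$ such that, with $\sigma_j\ceq(C_1G)^{(j+1)/2}$,
\[
R_0=O_G(K\sqrt{n_0}),\qquad R_{j+1}\le R_j/K+O_G\bigl(20^j\sqrt{\sigma_jn_j}\bigr).
\]
\end{lemma}

Together with~\eqref{eq:rounds}, for large $G$ this gives
\[
K^{J+1}R_J\le O_G(K\sqrt{\pi N})\Bigl(1+\sum_{j\ge0}20^j(C_1/G)^{(j+1)/4}\Bigr)=O_G(T\sqrt{\pi N}).
\]
Run the $n_J<m$ top-level streams in parallel. In each round, at most $m^2$ bits have a probability other than $0$, $\frac12$ or $1$. By Markov's inequality there is an integer
\[
R=O_G\bigl(K^{-J-1}T\sqrt{\pi N}/\eps+m^2\bigr)
\]
such that, with probability $1-\eps$, every round $t$ has at least $n_Jc_t-R$ uniform bits and at most $n_Jc_t+R$ undetermined bits.

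Apply one more hash to each round. Let $F$ consist of the free bits of all levels and the first $\max(0,n_Jc_t-R-2T)$ hash bits of each round $t$. Let $F'$ consist of the following hash bits, up to position $n_Jc_t+R+T$.

The decoder runs the predictor and solves for the undetermined bits of each round by Gaussian elimination. On the above event the solution is unique, except with negligible probability. The sampler draws the non-uniform bits of a round with their announced probabilities. It then chooses the uniform bits uniformly subject to the prescribed values of $F$. On the same event these equations have full row rank, except with negligible probability, by Lemma~\ref{lem:hash}(a). So the round has the correct law. In both cases the predictor returns the $N$ original copies.

The gap is $O(D_JR)$. The description consists of the hashes and the integers $c_d$, and has $D_J\,\poly(T)+O(R)$ bits. By~\eqref{eq:rounds}, $D_J\,\poly(T)\le\sqrt{\pi N}$. This proves Proposition~\ref{prop:stream}.\qed

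\subsection{Codes for short symbols}

The hash of a $T$-bit symbol is a stream of activity $O(1)$, so Proposition~\ref{prop:stream} gives gap $O(T\sqrt N)$ for $N$ symbols. We save a factor $\sqrt T$ by first packing the fluctuations of $T$ symbols into one.

The \emph{spread} of a real random variable $\iota$ is the least $\sigma$ such that $\E e^{\lambda(\iota-\iota')}\le e^{\lambda^2\sigma^2}$ for all $|\lambda|\le1/\sigma$, where $\iota'$ is an independent copy. Spread is subadditive by H\"older's inequality, and its square is subadditive over independent sums. It does not increase under $1$-Lipschitz maps, since the expectation equals $\E\cosh\lambda(\iota-\iota')$. Also, $\Pr[|\iota-\E\iota|>x]\lesssim e^{-x/\sigma}$, and $\E2^{|\iota|}\le\poly(T)$ implies $\sigma\lesssim\log T$.

A segment $(Z_{a+1},\dots,Z_b)$ of a hash, given $(\omega,Z_{\le a})$, has information $\iota_b-\iota_a$. The map $\iota\mapsto\min(\iota,b)-\min(\iota,a)$ is $1$-Lipschitz. So by Lemma~\ref{lem:hash}(b), except with probability $O(T^{-2})$ over the hash,
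\begin{equation}\label{eq:spread}
\operatorname{spread}(\iota_b-\iota_a)\le\operatorname{spread}(\iota)+O(\log T).
\end{equation}

\begin{proposition}\label{prop:symbol}
Let $(\omega,V)$ be an efficiently samplable pair in which $V$ has at most $2T$ bits, $\Pr[V\mid\omega]$ is efficiently computable, and $\iota$ has spread $O(\sqrt T)$. For every constant $\eps>0$, $N$ independent copies of it have $(O(\sqrt{NT}),\eps)$-codes.
\end{proposition}
\begin{proof}
Perform stages $i=1,\dots,\log T$. In each, group the symbols in twos and apply a hash with $6T$ rows to each group. The hash is injective except with negligible probability. Let $\iota$ be the information of a group, and find by simulation an integer $c$ within $1$ of $\E\iota\le4T$. Cut the output at positions $\max(0,c-T)$ and $c+T$ into a \emph{lower}, a \emph{middle} and an \emph{upper} part. The middle part is the new symbol, and the lower part joins its side information. All conditional laws can be tabulated in time $2^{O(T)}$, so each part is a stream with one bit per round.

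By~\eqref{eq:spread}, $\iota$ has spread $O(2^{i/2}\sqrt T)=O(2^{-r/2}T)$ at stage $i$, where $r\ceq\log T-i$. Hence $\Pr[|\iota-c|>T/2]\lesssim\exp(-\Omega(2^{r/2}))$. In each part, let $\tau$ be the number of its positions that are at most $\iota$. By Lemma~\ref{lem:hash}(c), the lower and upper parts have expected activity $O(2^{-10r})$. Their activity is therefore $O(2^{-9r})$, except with probability $\eps2^{-r}$ over the hash.

There are $N2^r/T$ copies of each part. Proposition~\ref{prop:stream}, with $\eps2^{-r}$ in place of $\eps$, gives codes with gap and description length
\[
O\bigl(2^rT\sqrt{2^{-9r}\cdot N2^r/T}\bigr)=O\bigl(2^{-3r}\sqrt{NT}\bigr).
\]
Similarly, the $N/T$ final middle parts have activity $O(1)$ except with probability $\eps$, and their codes have gap $O(\sqrt{NT})$.

Combine the codes in this order: the lower parts by increasing $i$, then the final middle parts, then the upper parts by decreasing $i$. When a part is reached, its side information can be recovered from the earlier parts. The gaps sum to $O(\sqrt{NT})$ and the errors to $O(\eps)+o(1)$. Rescale $\eps$.
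\end{proof}

\subsection{Nested codes}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
We treat the case $\varphi\le\varphi_1$; for the first claim alone, omit everything that concerns $Y$. Put $\gamma\ceq(1-\varphi_1^2)/24$. Let $T=\Theta(\log k)$ be a power of two, with a large enough constant. Split the coordinates into $N$ blocks of length $b$, where $T/2<b\,I(U;X)\le T$. Then $NT=\Theta(k)$, and $b\,\E\psi_A^2$ and $b\,\E\psi_B^2$ are at most $2T$. Below, $U$, $X$ and $Y$ refer to one block.

A hash of a whole block would take too many bits to describe, so we first shorten the block. Pick a uniform $\alpha\in\GF_{2^{8T}}$ and let $P\ceq\{v\in\GF_2^b:\sum_iv_i\alpha^i=0\}$. Let $Z_0$ be the parities of $U$ with a basis of $P$. Complete $Z_0$ to an invertible linear image $(Z_0,V)$ of $U$, so that $V$ has $w\le8T$ bits. By Parseval's identity, the mean $\chi^2$-divergence of $Z_0$ given $X$ from uniform is $\sum_{0\ne v\in P}(\E\psi_A^2)^{|v|}$. Each $v\ne0$ lies in $P$ with probability at most $b2^{-8T}$, so the expectation over $\alpha$ is at most $b2^{-8T}e^{2T}$. With probability $1-o(1)$ the divergence is thus at most $2^{-2T}$, both for $X$ and for $Y$.

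The information $\iota_A$ of $V$ given $(X,Z_0)$ equals
\[
w-\sum_i\log\bigl(1+U_i\psi_A(X_i)\bigr)+\log f,
\]
where $f$ is the density of $Z_0$ given $X$ with respect to the uniform law. We have $\E2^{|\log f|}\le\E f+\E f^{-1}\le3$. The terms of the sum are bounded and have total variance $O(T)$. So $\iota_A$ has spread $O(\sqrt T)$, and it lies within $\gamma T$ of $c_A\ceq w-b\,I(U_1;X_1)$ except with probability $2^{-\Omega(\gamma^2T)}\le k^{-2}$. The same holds given $(Y,Z_0)$, with $c_B\ceq w-b\,I(U_1;Y_1)$. By Lemma~\ref{lem:planted}, $c_B-c_A\ge6\gamma T$ for small $\eta$.

Hash $V$, and cut the output at the integers nearest to $c_A\pm2\gamma T$ and $c_B\pm2\gamma T$, replacing negative ones by $0$. Call the first four segments $Z_1,V_A,Z_2,V_B$. By Lemma~\ref{lem:hash}(a), up to error $O(k^{-2})$ per block:
\begin{itemize}[topsep=3pt,itemsep=0pt]
\item given $X$, the vector $(Z_0,Z_1)$ is uniform, and together with $V_A$ it determines $U$;
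\item given $Y$, the vector $(Z_0,Z_1,V_A,Z_2)$ is uniform, and together with $V_B$ it determines $U$.
\end{itemize}
Recovering $U$ and computing conditional laws take polynomial time, by enumerating the $2^w$ values of $V$. By~\eqref{eq:spread}, Proposition~\ref{prop:symbol} applies to $V_A$ given $(X,Z_0,Z_1)$, and to $V_B$ given $(Y,Z_0,Z_1,V_A,Z_2)$. Combining its codes with the uniform parts gives the two codes. Every row of $F_A$ is a linear function of the $(Z_0,Z_1,V_A)$ of the blocks, and these are all rows of $F_B$.
\end{proof}

\section{Sample-Optimal Scheme from Dual-BCH Codes}\label{sec:bch}

We use the following facts~\cite[Chapter 9]{MS77}. Let $n=2^\ell-1$ and $2d\le\sqrt n$. The dual-BCH codes $\cC_d\subseteq\{\pm1\}^n$ increase with $d$, and $\cC_d$ has dimension $d\ell$. The coordinates of a uniform codeword are $2d$-wise independent and unbiased. Every codeword $v$ other than the all-ones word $\one$ satisfies $|\sum_iv_i|\le3d\sqrt n$.

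\begin{lemma}\label{lem:bch}
If $n=\Theta(k^2/\log k)$, $d=\Theta(k/\log k)$ and $0\le\beta=O(k/n)$, then
\[
\sum_{\one\ne v\in\cC_d}\ \prod_i(1+\beta v_i)\le|\cC_d|\cdot\poly(k).
\]
\end{lemma}
\begin{proof}
Let $s\ceq\beta\sqrt n=O(\sqrt{\log k})$ and $z\ceq\sum_iv_i/\sqrt n$. The product is at most $2\cosh(sz)$. For $|z|\le3d$,
\[
\cosh(sz)\le\sum_{j<d}\frac{(sz)^{2j}}{(2j)!}+e^{3sd}\frac{(sz)^{2d}}{(2d)!}.
\]
Average the right side over all of $\cC_d$. The moments of $z$ up to order $2d$ are at most the Gaussian ones, so the average is at most $e^{s^2/2}+(s^2e^{3s}/2)^d/d!$. The last term is at most $1$, because $s^2e^{3s}=k^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bch}]
First let $n=2^\ell-1=\Theta(k^2/\log k)$, and define $\eta$ by $n\eta^2=2k\ln2$. Let $\cC_A$ be the smallest dual-BCH code of dimension at least $k$. Let $\cC_B\subseteq\cC_A$ be the smallest one of codimension at most $(1-\varphi^2)k$ in $\cC_A$. Their dimensions are $k+O(\log k)$ and $\varphi^2k+O(\log k)$. For $u\in\{\pm1\}^n$ put
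\[
L_A(u)\ceq\sum_i\ln\bigl(1+u_i\psi_A(X_i)\bigr),
\]
and define $L_B(u)$ and $L(u)$ in the same way from $\psi_B$ and $\psi$. Let $E\ceq C\log k$ for a large constant $C$.

Alice takes the unique $u\in\cC_A$ with $L_A(u)\ge k\ln2+\varphi E/2$, or a uniform codeword if there is no unique one. She sends its coset modulo $\cC_B$. Bob takes the unique $u$ in this coset with $L_B(u)\ge\varphi^2k\ln2+\varphi E/2$, if there is one. The key is the codeword, which is uniform on $\cC_A$ by sign symmetry.

Fix $u\in\cC_A$, and let $P_u$ be the planted law of the samples given $U^n=u$. It has density $e^{L(u)}$ with respect to the source. Under $P_u$ we have $\E e^{L_A(uv)}=\prod_i(1+v_i\E\psi_A^2)$, and similarly for $L_B$. By Lemma~\ref{lem:bch} and Markov's inequality, a codeword other than $u$ passes Alice's test, or Bob's test within the coset of $u$, with probability at most $k^{-2}$.

Put $\alpha\ceq\eta\sum_iu_iX_i-n\eta^2$ and $\beta\ceq\eta\sum_iu_iY_i-\varphi n\eta^2$. Write $X+\delta X^\perp=aX+bY$, so that $a+b\varphi=1+\delta^2$. Expanding the logarithms as in Lemma~\ref{lem:planted} gives
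\[
L_A(u)\approx k\ln2+\alpha,\quad L_B(u)\approx\varphi^2k\ln2+\varphi\beta,\quad L(u)\approx(1+\delta^2)k\ln2+a\alpha+b\beta .
\]
In each case the error is a sum of $n$ independent terms with mean $O(\eta^4)$ and magnitude $O(\eta^2(1+X_i^2+Y_i^2))$. Since $n\eta^4=O(\log k)$, Bernstein's inequality bounds the errors by $O(\log k)$, with a constant independent of $C$, except with probability $k^{-2}$.

The vector $(\alpha,\beta)$ has mean $O(\log k)$, and both eigenvalues of its covariance are $\Theta(k)$. The two-dimensional Berry--Esseen theorem~\cite{Ben03} approximates the probability of a rectangle by its Gaussian value within $O(n^{-1/2})$. So $(\alpha,\beta)\in[E,2E]^2$ with probability $\Omega(E^2/k)-O(\sqrt{\log k}/k)\ge2/k$.

Hence, with $P_u$-probability at least $1/k$, both players output $u$ and $L(u)\le(1+\delta^2)k\ln2+O(\log k)$. Undo the change of measure and sum over $u\in\cC_A$. The agreement is at least $2^{-\delta^2k-O(\log k)}$.

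For general $n\ge k^{3/2}$, split the key and the samples evenly into $r\ceq\lceil k^2/(n\log k)\rceil$ parts. A part has $k'=\Omega(\sqrt k)$ key bits and $\Omega(k'^2/\log k')$ samples, so the scheme above applies to it. The total loss in the exponent is $O(r\log k)=O(k^2/n+\log k)$. The necessity of $\Omega(k^2/\log k)$ samples follows from Theorem~\ref{thm:converse}.
\end{proof}

\section{Lower Bound on the Number of Samples}\label{sec:converse}

The hypercontractive inequality of Bonami and Nelson (see~\cite{OD14}) states that $\|T_rF\|_q\le\|F\|_p$ if $1<p\le q$ and $r^2\le(p-1)/(q-1)$. Here $T_r$ is the conditional expectation operator of $\dsbs(r)^{\otimes n}$ or $\bgs(r)^{\otimes n}$. Equivalently, for $f,g\ge0$ and $\lambda,\theta\in(0,1)$,
\[
\E[f(X^n)^\lambda g(Y^n)^\theta]\le(\E f)^\lambda(\E g)^\theta\qquad\text{if }(1/\lambda-1)(1/\theta-1)\ge r^2 .
\]
We show that the price of slightly increasing $\theta$ is quadratic.

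\begin{lemma}\label{lem:beyond}
Let the source be $\dsbs(\rho)$ or $\bgs(\rho)$, and fix $\theta_1<1/(1+\rho^2)$. There are $s_0,C>0$ with the following property. For $0<\theta\le\theta_1$ and $0\le s\le s_0$, put
\[
\lambda\ceq\frac{1-\theta}{1-(1-\rho^2)\theta},\qquad\theta'\ceq(1+s)\theta .
\]
Then there is a probability measure $\nu$ on Bob's alphabet such that, for all $n$ and all $f,g\ge0$,
\[
\E\bigl[f(X^n)^\lambda g(Y^n)^{\theta'}\bigr]\le2^{C\theta s^2n}\,(\E f)^\lambda\Bigl(\int g\,d\nu^{\otimes n}\Bigr)^{\theta'}.
\]
\end{lemma}
\begin{proof}
Note that $(1/\lambda-1)(1/\theta-1)=\rho^2$.

\emph{Bits.} Let $\nu$ be uniform, $p\ceq1/\lambda$ and $q_0\ceq1/(1-\theta')$. By H\"older's inequality it suffices to bound $\|T_\rho\|_{p\to q_0}$. Here $p-1=\Theta(\theta)$, $p$ is bounded away from $2$, and $\rho^2(q_0-1)=(1+s')(p-1)$ with $0\le s'=O(s)$.

Let $q\ceq\min(q_0,2)$ and $r^2\ceq(1+s')(p-1)/(q-1)$. Hypercontractivity gives $\|T_\rho F\|_{q_0}\le\|T_rF\|_q$. Either $r=\rho$ or $r^2=(1+s')(p-1)$. So for small $s_0$ we have $(1+s')r^2\le1-c$ with a constant $c>0$, and in particular $p<q$. Norms from $L^p$ to $L^q$ with $p\le q$ multiply under tensor products, by Minkowski's inequality. It therefore suffices to treat $F(x)=1+\eps x$ on one bit, with $|\eps|\le1$.

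For $1<p<q\le2$, comparing factors gives $0\le\frac pq\binom q{2j}\le\frac{q-1}{p-1}\binom p{2j}$ for $j\ge1$. Using $(1+x)^{p/q}\le1+px/q$,
\[
\|T_rF\|_q^p\le1+\sum_{j\ge1}(1+s')r^{2j-2}\binom p{2j}\eps^{2j}
\le\|F\|_p^p+s'\binom p2\eps^2-c\binom p4\eps^4 .
\]
Both binomial coefficients are $\Theta(\theta)$, so the last two terms sum to at most $O(\theta s^2)$. Since $\|F\|_p\ge1$, the claim follows.

\emph{Gaussians.} Let $\nu$ be the centred Gaussian of variance $1+s$, and allow $s$ of either sign. Write $\gamma_v$ for the centred Gaussian density of variance $v$, and $\mu_r$ for the density of $\bgs(r)$. Put
\[
r^2\ceq(1/\lambda-1)(1/\theta'-1)=\frac{\rho^2(1-\theta')}{(1+s)(1-\theta)}.
\]
By the choices of $\lambda$ and $r$, both of the following kernels have a quadratic form of rank one:
\[
\frac{\mu_\rho(x,y)}{\gamma_1(x)^\lambda\gamma_{1+s}(y)^{\theta'}}=\kappa\,e^{-(ax-by)^2/2},\qquad
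\frac{\mu_r(x,y)}{\gamma_1(x)^\lambda\gamma_1(y)^{\theta'}}=\kappa'e^{-(a'x-b'y)^2/2}.
\]
Here $a^2=\frac1{1-\rho^2}-\lambda$, $b^2=\frac1{1-\rho^2}-\theta$, $a'^2=\frac1{1-r^2}-\lambda$ and $b'^2=\frac1{1-r^2}-\theta'$. Hypercontractivity says that the $n$-th tensor power of the second kernel, integrated against $F(x)^\lambda G(y)^{\theta'}$, is at most $(\int F)^\lambda(\int G)^{\theta'}$. Rescaling $x$ and $y$ gives the same inequality for the first kernel, with a factor $\Gamma^n$, where
\[
\Gamma(\theta,s)=(1+s)^{\theta'/2}\sqrt{\frac{1-r^2}{1-\rho^2}}\,\Bigl(\frac{a'}a\Bigr)^{1-\lambda}\Bigl(\frac{b'}b\Bigr)^{1-\theta'}.
\]
This is the desired inequality with constant $\Gamma^n$. The function $\ln\Gamma$ is smooth near $[0,\theta_1]\times\{0\}$, and it vanishes when $s=0$ or $\theta=0$. For $\theta>0$ it is nonnegative, as $f=g=1$ shows. So its first derivative in $s$ vanishes at $s=0$, and its second derivative in $s$ is $O(\theta)$. Hence $\ln\Gamma=O(\theta s^2)$.
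\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $u$ range over pairs of a key and a message. Let $f_u(x)$ be the probability that Alice produces $u$ on input $x$. Let $g_u(y)$ be the probability that Bob outputs the key of $u$, given $y$ and the message of $u$. Then $\sum_uf_u=1$, $\E f_u\le2^{-k}$ and $\sum_ug_u\le2^{(1-\varphi^2)k}$. These functions take values in $[0,1]$, and $\lambda+\theta'\ge1$. By Lemma~\ref{lem:beyond} and H\"older's inequality, the agreement is
\begin{align*}
\sum_u\E[f_ug_u]&\le2^{C\theta s^2n}\,2^{-k(\lambda+\theta'-1)}\sum_u(\E f_u)^{1-\theta'}\Bigl(\int g_u\,d\nu^{\otimes n}\Bigr)^{\theta'}\\
&\le2^{C\theta s^2n-k(\lambda-1+\varphi^2\theta')}.
\end{align*}
Take $s\ceq c_1k/n$, with $c_1$ so small that $Cs^2n\le\varphi^2sk/2$. With $\varphi'\ceq\varphi\sqrt{1+s/2}$, the bound is at most $2^{-k(\lambda-1+\varphi'^2\theta)}$.

Now choose $\theta\ceq(1-\rho/\varphi')/(1-\rho^2)$. It is positive and at most $1/(1+\rho)+O(c_1)$, so the lemma applies when $c_1$ is small. Then $1-\lambda=\rho\varphi'\theta$, and
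\[
\lambda-1+\varphi'^2\theta=\frac{(\varphi'-\rho)^2}{1-\rho^2}=\bigl(\delta+\Omega(k/n)\bigr)^2.\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conc}

For constant agreement, one scheme has optimal communication, an optimal number of samples and polynomial running time. For $\delta>0$ we have determined the sample complexity, but our schemes run in polynomial time only up to $n=k^{3/2}$. The main remaining question is whether agreement $2^{-\delta^2k}/\poly(k)$ on a full $k$-bit key is possible in polynomial time. Within our template this would require codes of logarithmic gap.

The degree of our polynomial running time is very large. It also grows as $\varphi$ approaches $1$ from below, although $\varphi=1$ itself is covered. Is near-linear time possible? What is the best constant agreement in Theorem~\ref{thm:main}?

For general sources we reach the tradeoff given by the maximal correlation, which need not be optimal. It would be interesting to find the time and sample complexity of their optimal tradeoff.

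\appendix

\section{Properties of Random Hashes}\label{app:hash}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
(a) The leftover hash lemma (see~\cite{STW20}) states that $p$ universal hash bits of a subprobability distribution with atoms at most $2^{-p-r}$ are within $2^{-r/2}$ of the uniform measure of the same mass. Apply it to the vectors with $\iota\ge p+r$. For the second claim, at most $2^{p-r}$ vectors have $\iota\le p-r$, and each one other than $V$ collides with $V$ with probability $2^{-p}$.

(b) We have
\begin{equation}\label{eq:three}
\iota_p\le\iota,\qquad\E2^{\iota_p}\le2^p,\qquad\E[2^{-\iota_p}\mid\omega,V]\le2^{-\iota}+2^{-p}.
\end{equation}
The first two give $\E2^{\iota_p-\min(\iota,p)}\le2$. The third gives $\E2^{\min(\iota,p)-\iota_p}\le2$.

(c) The quantity $\min(q_p,1-q_p)$ is at most the posterior mass, given $Z_{<p}$, of the vectors other than $V$. Given $(\omega,V)$, this mass has expectation at most $2^{\iota-p+1}$. Since $h(q)+s(q)\lesssim\sqrt{\min(q,1-q)}$, the positions $p>\iota$ in $(a,b]$ have expected total noise
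\[
O\bigl(\E\bigl[\min(1,2^{(\iota-a)/2})\,\one[\iota<b]\bigr]\bigr)=O(\gamma).
\]
For $p\le\iota$, Pinsker's inequality gives $\nu_p\lesssim1-h(q_p)$. By the chain rule, $\E\sum_{a<p\le b}h(q_p)=\E\iota_b-\E\iota_a$. The positions $p>\iota$ contribute $O(\gamma)$ to this sum, so
\[
\E\sum_{a<p\le\min(b,\iota)}(1-h(q_p))\le\E[\min(\iota,b)-\iota_b]+\E[\iota_a-\min(\iota,a)]+O(\gamma).
\]
By~\eqref{eq:three} and Jensen's inequality, the first term is at most $\E\log(1+2^{-|\iota-b|})\lesssim\gamma$. With $f\ceq\Pr[\iota>a]$, the second is at most
\[
\E\bigl[(\iota_a-a)\one[\iota>a]\bigr]\le f\log(1/f)\lesssim\sqrt{\min(f,1-f)}\le\sqrt\gamma.\qedhere
\]
\end{proof}

\section{Bounds on the Entropy Fluctuations}\label{app:chain}

We prove Lemma~\ref{lem:chain}. A union bound over the rounds would lose an unbounded factor. We avoid it by showing that two rounds are strongly correlated when all their base-$K$ digits are close.

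The hashes are fixed as in Section~\ref{sec:streams}. We work with the true law, under which the copies at each level are independent and each is negligibly far from its stream. We modify variables on negligible events within a copy without further mention. Superscripts denote levels.

\paragraph{Size of the fluctuations.}
We have $|d(t)-\lfloor t/K\rfloor|\le|y(t)|+O(1)$. So \eqref{eq:regular} and~\eqref{eq:yA} give $|y(t)-A_{\lfloor t/K\rfloor}/K|\lesssim1+\sqrt{|y(t)|}$. With $r(t)\ceq y(t)+\xi_t-A_{\lfloor t/K\rfloor}/K$, it follows that
\begin{equation}\label{eq:r}
|y(t)|\lesssim1+|A_{\lfloor t/K\rfloor}|/K,\qquad|r(t)|\lesssim1+\sqrt{|A_{\lfloor t/K\rfloor}|/K}.
\end{equation}
By Bernstein's inequality, $A_t^{(0)}$ has subexponential norm $O(\sqrt m)=O(K\sqrt G)$. A sum of $m$ independent centred variables of subexponential norm at most $\sigma$ has subexponential norm $O(\sigma\sqrt m)$. By~\eqref{eq:r} and induction, $A_t^{(j)}$ has subexponential norm at most $K\sigma_j$, for a suitable absolute $C_1$. Hence a copy of level $j$ satisfies
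\begin{equation}\label{eq:moments}
\|y(t)\|_4\lesssim\sigma_j,\qquad\E\,r(t)^2\lesssim\sigma_j,\qquad|r(t)|\lesssim\sqrt{T\sigma_j}.
\end{equation}

\paragraph{Correlation between rounds.}
Let $\alpha_j\ceq6^{-j}/2$, and write $\operatorname{sd}$ for the standard deviation.

\begin{lemma}\label{lem:digits}
Let $1/K\le\theta\le1$, and let $\Delta=\sum_{i=0}^j\Delta_iK^i$ with integers $|\Delta_i|\le\theta K$. Then $\operatorname{sd}(A^{(j)}_{t+\Delta}-A^{(j)}_t)\le KG^{j+1}\theta^{\alpha_j}$ for all $t\in\Z$.
\end{lemma}
\begin{proof}
At level $0$ the variance is $O(m\theta+S)=O(GK^2\theta)$, which suffices for large $G$.

At level $j+1$, write the shift as $K\Delta+p$, where $|p|\le\theta K$ and $\Delta$ satisfies the hypothesis at level $j$. Consider a copy of level $j$ with a uniformly random delay. By~\eqref{eq:y}, $y(t+K\Delta+p)-y(t)$ differs from
\[
\Xi\ceq\sum_d\bigl(\one[t\le e'_d]-\one[t\le e_d]\bigr),\qquad e'_d\ceq e_{d+\Delta}-K\Delta-p,
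\]
by a number of size at most $1$ that depends only on the delay.

We bound the probability that term $d$ is nonzero in two ways. First, $\E|\zeta_d|\lesssim\sqrt S\lesssim K\sqrt{G\theta}$ by Lemma~\ref{lem:row}. Averaging over the delay and using the induction hypothesis, the probability is at most
\[
(\E|e'_d-e_d|+1)/K\lesssim\kappa\ceq G^{j+1}\theta^{\alpha_j}.
\]
Second, the term vanishes unless $|A_d|$ or $|A_{d+\Delta}|$ is at least $K(|d-t/K|-3)$. This has probability $O(\sigma_j^2/(1+|d-t/K|)^2)$.

Summing the smaller bound over $d$ gives $\E|\Xi|\lesssim\sigma_j\sqrt\kappa$. By H\"older's inequality and~\eqref{eq:moments},
\[
\E\,\Xi^2\le(\E|\Xi|)^{2/3}(\E\,\Xi^4)^{1/3}\lesssim\sigma_j^2\kappa^{1/3}.
\]
Add the $m$ independent copies and the $\xi$ terms. The standard deviation is $O(K\sqrt G\,\sigma_j\kappa^{1/6}+\sqrt S)$, which is at most $KG^{j+2}\theta^{\alpha_{j+1}}$ for large $G$.
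\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We use a standard consequence of Bernstein's inequality \cite[Section 2.2]{VW96}. Suppose that each of $P\ge2$ variables has variance at most $v$ and is a sum of independent centred terms bounded by $b$. Then their largest absolute value has expectation $O(\sqrt{v\log P}+b\log P)$.

Let $\Phi(t)\ceq\Sigma_{j+1}(t)-\Sigma_j(\lfloor t/K\rfloor)/K$, where $\Sigma_j$ is zero outside $[1,D_j]$. This is the sum of the $n_j$ independent variables $r(t)-\E r(t)$. By~\eqref{eq:moments} it has variance $O(n_j\sigma_j)$.

Write $0\le t\le D_{j+1}$ with $j+2$ digits in base $K$, allowing the top digit to reach $4K$. Put $\alpha\ceq\alpha_{j+1}$. If the digits of $t$ and $t'$ differ by at most $\theta K$ each, Lemma~\ref{lem:digits} gives
\[
\operatorname{sd}\bigl(\Phi(t)-\Phi(t')\bigr)\le2\sqrt{n_j}\,G^{j+2}\theta^{\alpha}.
\]
For $0\le l\le\log K$, obtain $t_l$ from $t$ by rounding each digit down to a multiple of $2^{-l}K$. Then $t_l$ takes at most $5\cdot2^{l(j+2)}$ values, and $t_{\log K}=t$. Let $l_0\ceq\min\{\log K,\lceil(j+2)(\log G)/\alpha\rceil\}$ and write
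\[
\Phi(t)=\Phi(t_{l_0})+\sum_{l>l_0}\bigl(\Phi(t_l)-\Phi(t_{l-1})\bigr).
\]
Apply the maximal inequality to each term. The variance parts sum to
\[
O\Bigl(\sqrt{n_j\sigma_jl_0(j+2)}+\sqrt{n_j}\sum_{l>l_0}2^{-\alpha(l-l_0)}\sqrt{l(j+2)}\Bigr)
=O_G\bigl((j+2)\,\alpha^{-3/2}\sqrt{n_j\sigma_j}\bigr).
\]
This is $O_G(20^j\sqrt{n_j\sigma_j})$, since $6^{3/2}<20$. The remaining parts sum to $O(\sqrt{T\sigma_j}\,(j+2)\log^2K)=O_G(T^2\sqrt{\sigma_j})$. They obey the same bound, because $n_j\ge m^{J-j}$ implies $20^j\sqrt{n_j}\ge20^J\ge T^2$. This proves the recursion for $R_{j+1}$.

The process $\Sigma_0$ has one digit and is a sum of independent bounded terms. Its standard deviation is $O_G(K\sqrt{n_0})$, and its increments over at most $\theta K$ rounds have standard deviation $O_G(K\sqrt{n_0\theta})$. The same argument with $l_0=0$ gives $R_0=O_G(K\sqrt{n_0})$.
\end{proof}

\end{document}
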